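# A BOOLE FORMULA FOR THE SINGULAR AND CANTOR PARTS OF A BV DERIVATIVE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every $u\in BV(\mathbb R^N)$, the quantity $\lambda|\{|(-\Delta)^{1/2}u|>\lambda\}|$ converges to $\frac2\pi|D^su|(\mathbb R^N)$ as $\lambda\to\infty$. Truncating the kernel gives an exact formula for the Cantor part of $Du$. Both results come from an extension to $\mathbb R^N$ of the theorem of Boole, Hruščëv–Vinogradov and Poltoratski on the Hilbert transform of a measure. The extension covers every smooth homogeneous singular integral and every singular measure with $N-1$ independent tangent directions.

## 1. Introduction and main results

The derivative of a function $u\in BV(\mathbb R^N)$ is the sum of three mutually singular measures,
$$Du=\nabla u\,\mathcal L^N+D^ju+D^cu,\qquad D^ju=(u^+-u^-)\,\nu_u\,\mathcal H^{N-1}\llcorner J_u. \tag{1.1}$$
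We write $D^su=D^ju+D^cu=\nu_u|D^su|$. The space $SBV$ is defined by the vanishing of the Cantor part $D^cu$; see [5].

Bourgain, Brezis and Mironescu [9] and Dávila [12] expressed the total variation as a limit of non-local functionals in which no derivative appears. Ponce and Spector [23] sought formulae of this kind that separate the terms in (1.1). They proved that
$$\lim_{\alpha\to1^-}(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_{L^1(\mathbb R^N)}=\frac2\pi|D^su|(\mathbb R^N)\qquad\text{for }u\in SBV(\mathbb R^N), \tag{1.2}$$
together with a version for general radial kernels. They also found a formula for $|D^su|$ on all of $BV$, but its integrand contains $\nabla u$. They asked whether the derivative-free identities survive in $BV$ [23, Open Problem 1.3].

The Cantor part is an obstacle for other functionals as well. The BMO-type semi-norms of [4, 15] have an explicit limit on $SBV$ and may have no limit on $BV$. The variant in [6] always converges, but weighs $D^cu$ with a density that depends on $u$. For functionals of Brezis–Van Schaftingen–Yung type [10], the Cantor part enters through inequalities [20]. The jump part, in contrast, can be isolated [21].

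There is a general reason for this. We show in Section 6 that no sequence of functionals that are $L^1$-continuous on bounded subsets of $BV$ converges to $|D^su|(\mathbb R^N)$ for all $u$. The question of Ponce and Spector therefore has a negative answer for every choice of kernels, and a formula valid on $BV$ has to be of another type.

We obtain one by taking $\alpha=1$ and passing from $L^1$ to weak $L^1$. Set
$$(-\Delta)^{1/2}u(x)=c_N\lim_{\epsilon\to0}\int_{|h|>\epsilon}\frac{u(x)-u(x-h)}{|h|^{N+1}}\,dh,\qquad c_N=\frac{\Gamma(\frac{N+1}2)}{\pi^{(N+1)/2}}.$$
For $u\in BV(\mathbb R^N)$ the limit exists almost everywhere.

**Theorem 1.1.** *For every $u\in BV(\mathbb R^N)$ and every bounded continuous $\varphi:\mathbb R^N\to\mathbb R$,*
$$\lim_{\lambda\to\infty}\lambda\int_{\{|(-\Delta)^{1/2}u|>\lambda\}}\varphi\,dx=\frac2\pi\int_{\mathbb R^N}\varphi\,d|D^su|.$$

Thus (1.2) becomes true on all of $BV$, with the same constant, if one varies the exponent of integrability instead of the order of the operator.

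**Corollary 1.2.** *For every $u\in BV(\mathbb R^N)$ and every bounded open set $\Omega$ with $|D^su|(\partial\Omega)=0$,*
$$\lim_{p\to1^-}(1-p)\int_\Omega|(-\Delta)^{1/2}u|^p\,dx=\frac2\pi|D^su|(\Omega).$$

The same operator separates the Cantor part from the jump part. Let $\Lambda_\epsilon u$ be defined like $(-\Delta)^{1/2}u$, with the integration restricted to $|h|<\epsilon$. The function
$$\gamma(d)=c_N\int_{\{|h|<1,\ h_1>d\}}\frac{dh}{|h|^{N+1}}$$
is a decreasing bijection from $(0,1)$ onto $(0,\infty)$, and $\gamma(d)\le1/(\pi d)$. Put $\Theta(t)=2\gamma^{-1}(1/t)$ and $\Theta(0)=0$. Then $\Theta$ is continuous and $\Theta(t)\le\min\{2t/\pi,2\}$.

**Theorem 1.3.** *For every $u\in BV(\mathbb R^N)$, every $r>0$ and every bounded continuous $\varphi$,*
$$\lim_{\lambda\to\infty}\lambda\int_{\{|\Lambda_{r/\lambda}u|>\lambda\}}\varphi\,dx=\frac2\pi\int_{\mathbb R^N}\varphi\,d|D^cu|+\int_{J_u}\varphi\;r\,\Theta\Big(\frac{|u^+-u^-|}r\Big)\,d\mathcal H^{N-1}.$$
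*In particular,*
$$\lim_{r\to0}\ \lim_{\lambda\to\infty}\lambda\,\big|\{|\Lambda_{r/\lambda}u|>\lambda\}\big|=\frac2\pi|D^cu|(\mathbb R^N). \tag{1.3}$$

Hence $u\in SBV$ if and only if the left-hand side of (1.3) vanishes. Together with Dávila's formula, Theorems 1.1 and 1.3 compute the total variation of each term in (1.1), for every $BV$ function, without using a derivative.

For $N=1$, Theorem 1.1 is classical. Indeed, $(-\Delta)^{1/2}u$ is the Hilbert transform of $Du$, and every finite real measure $\sigma$ on the line satisfies
$$\lambda\,\mathcal L^1\llcorner\{|H\sigma|>\lambda\}\rightharpoonup\frac2\pi|\sigma^s|. \tag{1.4}$$
This goes back to Boole [8] and Loomis [18] for point masses, and to Davis [13], Hruščëv and Vinogradov [16] and Poltoratski [22] in general.

In higher dimensions there is no such law for arbitrary measures. For the vector Riesz transform $R$ in the plane, a segment gives the constant $2/\pi$, while a Dirac mass gives $1/2$. Janakiraman [17] studied the limit for special singular measures. Aleksandrov and Doubtsov [3] extended (1.4) to pluriharmonic measures, which can be sliced by complex lines. Upper bounds for such limits appear in Nguyen's work on $BV$ flows [19].

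We prove that (1.4) persists under the following hypothesis. A Borel map $\nu:\mathbb R^N\to\mathbb S^{N-1}$ is a *normal field* of a finite positive measure $\mu$ if there is a finite matrix-valued measure $\Sigma$ such that:

- the divergence of each row of $\Sigma$ is a finite measure;
- for $\mu$-almost every $x$, the span of the rows of $\frac{d\Sigma}{d\mu}(x)$ contains $\nu(x)^\perp$.

Here $\frac{d\Sigma}{d\mu}$ is the density of the part of $\Sigma$ that is absolutely continuous with respect to $\mu$. The measure $|D^su|$ has a normal field. So does the weight of any $(N-1)$-varifold with bounded first variation, rectifiable or not. By [2, Section 6], so does every measure whose decomposability bundle has dimension at least $N-1$ almost everywhere.

Let $T$ be a Fourier multiplier whose symbol $M:\mathbb R^N\setminus\{0\}\to\mathbb C^{n\times m}$ is smooth, homogeneous of degree zero, and satisfies $M(-\xi)=\overline{M(\xi)}$. For a finite measure $\sigma$, we denote by $T\sigma(x)$ the almost everywhere defined pointwise value recalled in Section 2.

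**Theorem 1.4.** *Let $\mu$ be a finite positive singular measure with a normal field $\nu$. Let $\sigma$ be a finite $\mathbb R^m$-valued measure with singular part $f\mu$, and set $v(x)=\operatorname{Im}M(\nu(x))\,f(x)$. Then*
$$\lim_{\lambda\to\infty}\lambda\int_{\mathbb R^N}\Phi\Big(x,\frac{T\sigma(x)}\lambda\Big)dx=\frac1\pi\int_{\mathbb R^N}\int_{\mathbb R}\Phi\big(x,s\,v(x)\big)\,\frac{ds}{s^2}\,d\mu(x) \tag{1.5}$$
*for every bounded continuous $\Phi:\mathbb R^N\times\mathbb R^n\to\mathbb R$ that vanishes on $\mathbb R^N\times B_c$ for some $c>0$. Moreover, for every bounded continuous $\varphi$,*
$$\lim_{\lambda\to\infty}\lambda\int_{\{|T\sigma|>\lambda\}}\varphi\,dx=\frac2\pi\int_{\mathbb R^N}\varphi\,|v|\,d\mu. \tag{1.6}$$

Since $T$ may be vector-valued, (1.5) gives the joint law of the large values of any finite family of singular integrals. It also implies Alberti's rank-one theorem; see Remark 3.2.

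On $BV$ functions, no regularity of the kernel is needed. For a finite even signed measure $\kappa$ on $\mathbb S^{N-1}$, set
$$L_\kappa u(x)=\lim_{\epsilon\to0}\int_{\mathbb S^{N-1}}\int_\epsilon^\infty\frac{u(x)-u(x-t\theta)}{t^2}\,dt\,d\kappa(\theta),\qquad m_\kappa(\xi)=\int_{\mathbb S^{N-1}}|\xi\cdot\theta|\,d\kappa(\theta).$$

**Theorem 1.5.** *For every $u\in BV(\mathbb R^N)$, the limit $L_\kappa u$ exists almost everywhere, and for every bounded continuous $\varphi$,*
$$\lim_{\lambda\to\infty}\lambda\int_{\{|L_\kappa u|>\lambda\}}\varphi\,dx=\int_{\mathbb R^N}\varphi\,|m_\kappa(\nu_u)|\,d|D^su|.$$

The proof of Theorem 1.4 does not use slicing or (1.4). We show that the harmonic extensions of $\mu$ and of its normal Riesz transform almost satisfy the Cauchy–Riemann equations, and we control the error along Brownian paths. The use of Brownian motion follows Davis [13] and Burkholder, Gundy and Silverstein [11]. The idea of freezing the direction of a constrained measure and then applying a weak-type estimate is due to De Philippis and Rindler [14].

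Section 2 contains the proof of Theorem 1.4. Theorem 1.1 and Corollary 1.2 are deduced in Section 3, Theorem 1.3 in Section 4, and Theorem 1.5 in Section 5. In Section 6 we return to the question of Ponce and Spector.

## 2. Proof of Theorem 1.4

We write $\|\sigma\|$ for the total mass of $|\sigma|$, $P_t$ for the Poisson kernel and $\mathcal M$ for the Hardy–Littlewood maximal operator. For a unit vector $e$, the Riesz transform $R_e$ has symbol $-i\,\xi\cdot e/|\xi|$.

Let $T$ be any multiplier with a smooth symbol that is homogeneous of degree zero, and set
$$T^*\sigma(x)=\sup_{|y-x|<t}|P_t*T\sigma(y)|.$$
We use the following facts from Calderón–Zygmund theory [25].

- The operator $T^*$ maps finite measures to weak $L^1$ and is bounded on $L^q$ for $1<q<\infty$. The bounds depend on finitely many derivatives of the symbol. The same holds for the maximal truncated singular integral.
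- The limit of $P_t*T\sigma(x)$ as $t\to0$ exists almost everywhere. This is the pointwise value $T\sigma(x)$. It equals the principal value integral plus a constant matrix times $\frac{d\sigma}{d\mathcal L^N}(x)$, and this matrix is zero when the symbol is odd.

For a measurable function $g$, define its *tail*
$$[g]=\limsup_{\lambda\to\infty}\lambda\,|\{|g|>\lambda\}|.$$
We have $[g+h]\le2[g]+2[h]$, and $[g]=0$ if $g\in L^q$ for some $1\le q\le\infty$. An integrable function is the sum of an $L^2$ function and a function of small $L^1$ norm. Hence
$$[T\sigma]\le[T^*\sigma]\le C\|\sigma^s\|. \tag{2.1}$$

The main step is a stability property of Boole's formula, valid with no structural assumption on the measure.

**Proposition 2.1.** *Let $\mu$ be a finite positive singular measure with compact support, and set $\beta=\sum_{j=2}^N[R_j^*\mu]$. For every $\phi\in C_c^\infty(\mathbb R\setminus\{0\})$,*
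$$\limsup_{\lambda\to\infty}\bigg|\lambda\int_{\mathbb R^N}\phi\Big(\frac{R_1\mu}\lambda\Big)dx-\frac{\|\mu\|}\pi\int_{\mathbb R}\frac{\phi(s)}{s^2}\,ds\bigg|\le C\sqrt{\beta\|\mu\|}.$$
*The constant is uniform when $\phi$ ranges over a bounded subset of $C_c^\infty(\mathbb R\setminus\{0\})$.*

*Proof.* *Step 1: approximate Cauchy–Riemann equations.* On $\mathbb R^N\times(0,\infty)$, with $x_0=t$, consider the harmonic functions
$$F_0=P_t*\mu\ge0,\qquad F_j=P_t*R_j\mu\quad(1\le j\le N),\qquad F'=(F_2,\dots,F_N).$$
The matrix $(\partial_kF_j)_{0\le j,k\le N}$ is symmetric and trace-free. With $D=\sum_{j\ge2}\partial_jF_j$, this gives $\partial_0F_1=\partial_1F_0$ and $\partial_1F_1=-\partial_0F_0-D$. Therefore
$$|\nabla F_0|^2-|\nabla F_1|^2=-2D\,\partial_0F_0-D^2+\sum_{j\ge2}\big((\partial_0F_j)^2-(\partial_1F_j)^2\big),$$
$$\nabla F_0\cdot\nabla F_1=-D\,\partial_1F_0+\sum_{j\ge2}\partial_0F_j\,\partial_1F_j.$$
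Both expressions are bounded by $C(|\nabla F_0||\nabla F'|+|\nabla F'|^2)$.

Let $U$ be the harmonic extension of $\phi$ to the half-plane $\{a>0\}$:
$$U(a,b)=\frac a\pi\int_{\mathbb R}\frac{\phi(s)}{a^2+(b-s)^2}\,ds. \tag{2.2}$$
It is bounded and smooth up to $\{a=0\}$, and $|\nabla^2U|\le C(1+a)^{-3}$. Set $W=U(F_0/\lambda,F_1/\lambda)$. Since $U_{bb}=-U_{aa}$,
$$\lambda^2\Delta W=U_{aa}\big(|\nabla F_0|^2-|\nabla F_1|^2\big)+2U_{ab}\,\nabla F_0\cdot\nabla F_1.$$
Consequently,
$$|\Delta W|\le\frac C{\lambda^2}\,\frac{|\nabla F_0||\nabla F'|+|\nabla F'|^2}{(1+F_0/\lambda)^3}. \tag{2.3}$$

*Step 2: estimates along Brownian paths.* Let $Z_s$ be Brownian motion in $\mathbb R^{N+1}$, and let $\mathbb P^x$ be its law when it starts at $(x,1)$. Put $\mathbb P=\int\mathbb P^x\,dx$, a $\sigma$-finite measure, and denote the corresponding integral by $\mathbb E$. Let $S$ be the supremum of $|F'(Z_s)|$ before $Z$ leaves the half-space.

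Given $\alpha>0$, set $E=\{\sum_{j\ge2}R_j^*\mu>\alpha\}$. If $|F'(y,t)|>\alpha$, then $B_t(y)\subset E$, so $P_t*\chi_E(y)\ge c$. Apply Doob's maximal inequality to the harmonic extension of $\chi_E$ along $Z$, and integrate over the starting point. This gives $\mathbb P(S>\alpha)\le C|E|$. Hence
$$\sup_{\alpha>0}\alpha\,\mathbb P(S>\alpha)\le C\|\mu\|,\qquad\limsup_{\alpha\to\infty}\alpha\,\mathbb P(S>\alpha)\le C\beta. \tag{2.4}$$

Fix $0<\epsilon<1$ and $\lambda>\sup|F'(\cdot,1)|$. Let $\zeta$ be the hitting time of $\{t=\epsilon\}$. Let $\tau$ be the minimum of $\zeta$ and the first time at which $|F'(Z_s)|=\lambda$. The functions $F_j$ are bounded on $\{t\ge\epsilon\}$, so optional stopping applies below. By (2.4) and Itô's formula for $|F'|^2$,
$$\mathbb P(\tau<\zeta)\le\frac{C\beta+o(1)}\lambda,\qquad\mathbb E\int_0^\tau|\nabla F'|^2\,ds\le\mathbb E\min\{S,\lambda\}^2\le\lambda\,(C\beta+o(1)). \tag{2.5}$$
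Here $o(1)$ tends to zero as $\lambda\to\infty$, uniformly in $\epsilon$.

Next apply Itô's formula to $F_0/(\lambda+F_0)$. This function is non-negative, and its Laplacian is $-2\lambda^{-2}(1+F_0/\lambda)^{-3}|\nabla F_0|^2$. We obtain
$$\frac1{\lambda^2}\,\mathbb E\int_0^\tau\frac{|\nabla F_0|^2}{(1+F_0/\lambda)^3}\,ds\le\int_{\mathbb R^N}\frac{F_0(x,1)}\lambda\,dx=\frac{\|\mu\|}\lambda. \tag{2.6}$$

We have $\beta\le C\|\mu\|$ by (2.1). So (2.3), (2.5), (2.6) and the Cauchy–Schwarz inequality give
$$\lambda\,\mathbb E\int_0^\tau|\Delta W|\,ds+\lambda\,\mathbb E\,|W(Z_\zeta)-W(Z_\tau)|\le C\sqrt{\beta\|\mu\|}+o(1).$$
By translation invariance, the horizontal component of $Z_\zeta$ is distributed under $\mathbb P$ according to $\mathcal L^N$. Itô's formula for $W$ now yields
$$\lambda\bigg|\int_{\mathbb R^N}W(x,\epsilon)\,dx-\int_{\mathbb R^N}W(x,1)\,dx\bigg|\le C\sqrt{\beta\|\mu\|}+o(1). \tag{2.7}$$
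Both integrals converge. Indeed, $\phi$ vanishes near $0$, so $|U(a,b)|\le Ca$ near the origin. Thus $|W(x,t)|\le C|x|^{-N-1}$ for large $|x|$, uniformly in $0<t\le1$.

*Step 3: the two limits.* Since $\mu$ is singular, $F_0(x,\epsilon)\to0$ and $F_1(x,\epsilon)\to R_1\mu(x)$ almost everywhere as $\epsilon\to0$. By dominated convergence, the first integral in (2.7) tends to $\int\phi(R_1\mu/\lambda)\,dx$.

The functions $F_0(\cdot,1)$ and $F_1(\cdot,1)$ are bounded. Hence (2.2) gives, uniformly in $x$,
$$\lambda W(x,1)=F_0(x,1)\Big(\frac1\pi\int_{\mathbb R}\frac{\phi(s)}{s^2}\,ds+o(1)\Big)\qquad\text{as }\lambda\to\infty.$$
Since $\int F_0(x,1)\,dx=\|\mu\|$, the conclusion follows. $\square$

We need two more lemmas. The first shows that a normal field makes $\beta$ small after localization.

**Lemma 2.2.** *Let $\mu$, $\nu$ and $T$ be as in Theorem 1.4. Let $K$ be a compact set on which $|\nu-\nu_0|\le\delta$, where $\nu_0$ is a unit vector, and put $\mu_K=\mu\llcorner K$. Then, for every unit vector $e\perp\nu_0$ and every $f_0\in\mathbb R^m$,*
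$$[R_e^*\mu_K]\le C\delta\,\mu(K),\qquad\big[T(f_0\mu_K)+\operatorname{Im}M(\nu_0)f_0\,R_{\nu_0}\mu_K\big]\le C\delta\,|f_0|\,\mu(K).$$
*The constant depends only on $N$ and $M$.*

*Proof.* For $N=1$ there is no such $e$, and the second function vanishes almost everywhere. Assume that $N\ge2$ and $\mu(K)>0$.

The field $\tilde e(x)=e-(e\cdot\nu(x))\nu(x)$ belongs to $\nu(x)^\perp$, and $|\tilde e-e|\le\delta$ on $K$. Hence there is a Borel row vector $a$ such that $a\,\frac{d\Sigma}{d\mu}=\chi_K\tilde e$ holds $\mu$-almost everywhere. We take $a=0$ on a $\mu$-null set carrying the part of $\Sigma$ singular to $\mu$.

As $l\to\infty$, the measures $\chi_{\{|a|\le l\}}\,a\,\Sigma$ converge in total variation to $\tilde e\,\mu_K$. Approximating $\chi_{\{|a|\le l\}}a$ in $L^1(|\Sigma|)$, we find $\tilde a\in C_c^\infty$ such that $V=\tilde a\,\Sigma$ satisfies
$$\|e\,\mu_K-V\|\le2\delta\,\mu(K).$$

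The distribution $\operatorname{div}V$ is a compactly supported measure with integral zero. Its Riesz potential $(-\Delta)^{-1/2}\operatorname{div}V$ is therefore $O(|x|^{-N})$ at infinity, and belongs to $L^q$ for $1<q<N/(N-1)$. Moreover,
$$R_e\mu_K=R\cdot(e\,\mu_K-V)-(-\Delta)^{-1/2}\operatorname{div}V.$$
For any multiplier $Q$ with a smooth symbol homogeneous of degree zero, it follows that
$$[(QR_e)^*\mu_K]\le C_Q\,\delta\,\mu(K). \tag{2.8}$$
Taking $Q$ to be the identity gives the first estimate.

Complete $\nu_0$ to an orthonormal basis $\nu_0,e_2,\dots,e_N$. The smooth function
$$\xi\longmapsto M(\xi)-\operatorname{Re}M(\nu_0)-i\operatorname{Im}M(\nu_0)\,\xi\cdot\nu_0$$
on the sphere vanishes at $\pm\nu_0$. By Taylor's formula near these points and a partition of unity, it equals $-i\sum_{j\ge2}M_j(\xi)\,\xi\cdot e_j$. The $M_j$ are smooth, with bounds independent of $\nu_0$. Denoting the corresponding multipliers by $Q_j$, we get
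$$T=\operatorname{Re}M(\nu_0)-\operatorname{Im}M(\nu_0)\,R_{\nu_0}+\sum_{j\ge2}Q_jR_{e_j}.$$
Apply this to $f_0\mu_K$. The first term has pointwise value zero almost everywhere, because $\mu_K$ is singular. The last sum is estimated by (2.8). $\square$

**Lemma 2.3.**

*(i) Let $\psi\in C_c^\infty(\mathbb R^n)$ vanish on $B_{2c}$. For $0<\eta\le c$,*
$$\limsup_{\lambda\to\infty}\lambda\int_{\mathbb R^N}\big|\psi(g/\lambda)-\psi(h/\lambda)\big|\,dx\le C_\psi\Big(\eta\,[g]+\frac{[g-h]}\eta\Big).$$

*(ii) Let $K_1,\dots,K_l$ be disjoint compact sets, and assume that each $g_i$ is bounded outside every neighborhood of $K_i$. Then $[\sum_ig_i]\le\sum_i[g_i]$.*

*Proof.* Where $|g-h|\le\eta\lambda$, the integrand in (i) is at most $C\eta$ and vanishes unless $|g|>c\lambda$. Elsewhere it is bounded. This proves (i).

For (ii), choose disjoint neighborhoods of the $K_i$. There is a constant $b$ such that $\{|\sum_ig_i|>\lambda\}\subset\bigcup_i\{|g_i|>\lambda-b\}$ for large $\lambda$. $\square$

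*Proof of Theorem 1.4.* We first take $\Phi(x,y)=\varphi(x)\psi(y)$, with $\varphi\in C_c^\infty(\mathbb R^N)$ and $\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. The function
$$\Psi(w)=\frac1\pi\int_{\mathbb R}\psi(sw)\,\frac{ds}{s^2}$$
is even, homogeneous of degree one, and Lipschitz. Constants below may depend on $\varphi,\psi,M,\mu,\sigma$, but not on $\delta$.

Given a small $\delta>0$, choose disjoint compact sets $K_1,\dots,K_l$ of diameter at most $\delta$, and points $x_i\in K_i$, with the following properties. Writing $\nu_i=\nu(x_i)$ and $f_i=f(x_i)$,
$$|\nu-\nu_i|\le\delta\ \text{ and }\ |f-f_i|\le\delta\ \text{ on }K_i,\qquad\int_{\mathbb R^N\setminus\bigcup_iK_i}|f|\,d\mu\le\delta.$$
Set $\mu_i=\mu\llcorner K_i$, $v_i=v(x_i)$, $G_i=-v_i\,R_{\nu_i}\mu_i$ and $G=\sum_iG_i$.

The singular part of $\sigma-\sum_if_i\mu_i$ has mass at most $C\delta$. By (2.1), Lemma 2.2 and Lemma 2.3(ii), we get $[T\sigma-G]\le C\delta$. Lemma 2.3(i) with $\eta=\sqrt\delta$ allows us to replace $T\sigma$ by $G$ on the left of (1.5), with an error at most $C\sqrt\delta$ in the limit.

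Take disjoint neighborhoods $O_i$ of the $K_i$, of diameter at most $2\delta$. The function $G-G_i$ is bounded on $O_i$, the function $G_i$ is bounded outside $O_i$, and $G$ is bounded outside $\bigcup_iO_i$. Using Lemma 2.3(i) on each $O_i$, together with $[G_i]\le C|v_i|\mu(K_i)$, we find
$$\limsup_{\lambda\to\infty}\bigg|\lambda\int\varphi\,\psi(G/\lambda)\,dx-\sum_i\varphi(x_i)\,\lambda\int\psi(G_i/\lambda)\,dx\bigg|\le C\delta.$$

If $v_i\ne0$, apply Proposition 2.1 to $\mu_i$. We use coordinates whose first axis is $\nu_i$, the test function $\phi(s)=\psi(-s\,v_i/|v_i|)$, and the level $\lambda/|v_i|$. Lemma 2.2 gives $\beta\le C\delta\mu(K_i)$, so
$$\limsup_{\lambda\to\infty}\bigg|\lambda\int\psi(G_i/\lambda)\,dx-\Psi(v_i)\,\mu(K_i)\bigg|\le C\sqrt\delta\,|v_i|\,\mu(K_i).$$
This is also true if $v_i=0$. The sums $\sum_i|v_i|\mu(K_i)$ are bounded, and $\sum_i\varphi(x_i)\Psi(v_i)\mu(K_i)$ tends to $\int\varphi\,\Psi(v)\,d\mu$ as $\delta\to0$. This proves (1.5) for product test functions.

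Let $\pi_\lambda$ be the image of $\lambda\mathcal L^N$ under $x\mapsto(x,T\sigma(x)/\lambda)$. The weak-type inequality gives $\pi_\lambda(\{|y|>c\})\le C\|\sigma\|/c$ for all $c>0$. Hence $\pi_\lambda$ converges vaguely on $\mathbb R^N\times(\mathbb R^n\setminus\{0\})$ to the measure $\pi_\infty$ defined by the right-hand side of (1.5).

The same inequality prevents mass from escaping as $|y|\to\infty$. Since $T(\sigma\llcorner B_\rho)$ is bounded outside $B_{\rho+1}$, we also have
$$\limsup_{\lambda\to\infty}\pi_\lambda\big(\{|x|>\rho+1,\ |y|>c\}\big)\le\frac Cc\,|\sigma|(\mathbb R^N\setminus B_\rho).$$
So no mass escapes as $|x|\to\infty$ either, and (1.5) holds in general. Finally, $\pi_\infty(\{|y|=1\})=0$, so we may take $\Phi=\varphi(x)\chi_{\{|y|>1\}}$. This is (1.6). $\square$

## 3. Proofs of Theorem 1.1 and Corollary 1.2

Given a smooth even function $k$ on $\mathbb S^{N-1}$, let $T_k$ be the singular integral with the odd kernel $k(z/|z|)\,z/|z|^{N+1}$. It maps vector measures to scalar functions, and its symbol is
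$$M(\xi)=-\frac{i\pi}2\int_{\mathbb S^{N-1}}\operatorname{sgn}(\xi\cdot\theta)\,\theta^{\mathsf T}\,k(\theta)\,d\mathcal H^{N-1}(\theta). \tag{3.1}$$
For $k=c_N$ we have $T_k\sigma=R\cdot\sigma$ and $M(\xi)=-i\,\xi^{\mathsf T}/|\xi|$. Set
$$K^\epsilon(z)=\frac{k(z/|z|)\,z}{|z|^N\max\{|z|,\epsilon\}}.$$

**Lemma 3.1.** *For every finite $\mathbb R^N$-valued measure $\sigma$, we have $K^\epsilon*\sigma\to T_k\sigma$ almost everywhere as $\epsilon\to0$, and*
$$\big[\sup_{\epsilon>0}|K^\epsilon*\sigma|\big]\le C\|\sigma^s\|. \tag{3.2}$$
*If $u\in BV(\mathbb R^N)$, then for almost every $x$ and all $\epsilon>0$,*
$$\int_{|h|>\epsilon}\frac{u(x)-u(x-h)}{|h|^{N+1}}\,k\Big(\frac h{|h|}\Big)\,dh=K^\epsilon*Du(x). \tag{3.3}$$

*Proof.* The kernel $K^\epsilon$ differs from the truncated kernel of $T_k$ by $\epsilon^{-N}\omega(z/\epsilon)$, where $\omega$ is odd and $|\omega|\le C|z|^{1-N}\chi_{B_1}$. The convolution of this difference with $\sigma$ is dominated by $C\mathcal M\sigma$ and tends to zero almost everywhere. This gives the convergence, and (3.2) follows in the same way as (2.1).

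For smooth $u$, write $u(x)-u(x-t\theta)=\int_0^t\theta\cdot\nabla u(x-s\theta)\,ds$. Integrating against $t^{-2}\,dt$ over $t>\max\{s,\epsilon\}$ gives (3.3).

In general, apply this to mollifications of $u$. The mollified kernels converge to $K^\epsilon$ away from the origin and are bounded by $C_\epsilon|z|^{1-N}$. We can thus pass to the limit at every Lebesgue point $x$ of $u$ such that $|Du|(\{x\})=0$ and $\int|x-y|^{1-N}\,d|Du|(y)<\infty$. $\square$

*Proof of Theorem 1.1.* Let $\Sigma$ have the rows $D_iu\,e_j-D_ju\,e_i$. They are divergence-free. Their densities with respect to $|D^su|$ are $(\nu_u)_ie_j-(\nu_u)_je_i$, and these vectors span $\nu_u^\perp$. Hence $\nu_u$ is a normal field of $|D^su|$.

By Lemma 3.1, $(-\Delta)^{1/2}u=R\cdot Du$ almost everywhere. Apply (1.6) with $\mu=|D^su|$ and $f=\nu_u$, for which $v=-1$. $\square$

*Proof of Corollary 1.2.* Let $d(\lambda)=|\Omega\cap\{|(-\Delta)^{1/2}u|>\lambda\}|$. Then $d\le|\Omega|$. Since $|D^su|(\partial\Omega)=0$, Theorem 1.1 gives $\lambda\,d(\lambda)\to\frac2\pi|D^su|(\Omega)$. Now
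$$(1-p)\int_\Omega|(-\Delta)^{1/2}u|^p\,dx=p(1-p)\int_0^\infty\lambda^{p-1}d(\lambda)\,d\lambda.$$
For every fixed $b>0$, the contribution of $(0,b)$ tends to zero as $p\to1^-$, and $(1-p)\int_b^\infty\lambda^{p-2}\,d\lambda\to1$. The result follows. $\square$

**Remark 3.2.** Theorem 1.4 recovers a normal field from the measure alone:
$$\lambda\,\frac{R\mu\otimes R\mu}{|R\mu|^2}\,\mathcal L^N\llcorner\{|R\mu|>\lambda\}\rightharpoonup\frac2\pi\,\nu\otimes\nu\,\mu.$$
In particular, the normal field of a singular measure is unique up to sign. If $u_1,u_2\in BV(\mathbb R^N)$, then $\nu_{u_1}$ and $\nu_{u_2}$ are both normal fields of $\min\{|D^su_1|,|D^su_2|\}$. They are therefore parallel almost everywhere for that measure, which is Alberti's rank-one theorem [1].

## 4. Proof of Theorem 1.3

We take $k=c_N$ and define $A_\epsilon\sigma=R\cdot\sigma-K^\epsilon*\sigma$. By Lemma 3.1,
$$\Lambda_\epsilon u=A_\epsilon Du\quad\text{almost everywhere},\qquad\big[\sup_{\epsilon>0}|A_\epsilon\sigma|\big]\le C\|\sigma^s\|. \tag{4.1}$$
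Away from the support of $\sigma$, the function $A_\epsilon\sigma$ is the convolution of $\sigma$ with $\epsilon^{-N}K_1(z/\epsilon)$, where
$$K_1(z)=c_N\frac z{|z|^N}\Big(\frac1{|z|}-1\Big)_+.$$
In particular, $A_\epsilon\sigma$ vanishes at distance greater than $\epsilon$ from that support.

The first lemma shows that, for a diffuse measure, interactions at distance greater than $r/\lambda$ do not affect the level $\lambda$.

**Lemma 4.1.** *Assume that $\sigma$ is finite and that $|\sigma|(B_s(x))\le\omega(s)s^{N-1}$ for all $x$ and $s$, where $\omega$ is bounded and $\omega(s)\to0$ as $s\to0$. Then, for all $r,\eta>0$,*
$$\lim_{\lambda\to\infty}\lambda\,\big|\{|K^{r/\lambda}*\sigma|>\eta\lambda\}\big|=0.$$

*Proof.* Put $\epsilon=r/\lambda$ and fix $0<a<1$. The restriction of $K^\epsilon$ to $B_{a\epsilon}$ has $L^1$ norm at most $Ca$. The rest of the kernel is bounded by $C_a(\epsilon+|z|)^{-N}$, so its convolution with $\sigma$ is everywhere at most
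$$\frac{C_a}\epsilon\sum_{j\ge0}2^{-j}\omega(2^j\epsilon)=o(\lambda).$$
By Chebyshev's inequality, the upper limit in the statement is at most $Ca\|\sigma\|/\eta$. Let $a\to0$. $\square$

**Lemma 4.2.** *Let $\Gamma$ be the graph of a Lipschitz $C^1$ function, with upward unit normal $n$. Let $j\in C_c(\Gamma)$ and $\sigma=j\,n\,\mathcal H^{N-1}\llcorner\Gamma$. Then, for every bounded continuous $\varphi$,*
$$\lim_{\lambda\to\infty}\lambda\int_{\{|A_{r/\lambda}\sigma|>\lambda\}}\varphi\,dx=\int_\Gamma\varphi\;r\,\Theta(|j|/r)\,d\mathcal H^{N-1}.$$

*Proof.* Write $\Gamma=\{(y,w(y))\}$ and $\epsilon=r/\lambda$. We use the coordinates $x=(y,w(y)+\epsilon s)$, in which $\lambda\,dx=r\,dy\,ds$. The function $A_\epsilon\sigma$ vanishes when $(y,s)$ lies outside a bounded set independent of $\epsilon\le1$.

Fix $y$ and $s\ne0$, and evaluate $j$ and $n$ at $(y,w(y))$. The blow-ups of $\sigma$ at this point converge to $j\,n\,\mathcal H^{N-1}\llcorner n^\perp$, and their supports stay away from $se_N$. Thus
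$$\epsilon A_\epsilon\sigma(x)\longrightarrow j\int_{n^\perp}K_1(se_N-z)\cdot n\,d\mathcal H^{N-1}(z)=j\operatorname{sgn}(s)\,\gamma(|s|\,n_N),$$
where $\gamma=0$ on $[1,\infty)$. The last equality holds because the integral is the value at $se_N$ of $\Lambda_1$ applied to the characteristic function of $\{z\cdot n>0\}$.

The condition $|A_\epsilon\sigma|>\lambda$ reads $\epsilon|A_\epsilon\sigma|>r$. The set $\{s:|j|\,\gamma(|s|n_N)>r\}$ has length $\Theta(|j|/r)/n_N$, and equality holds for at most two values of $s$. Since $d\mathcal H^{N-1}=dy/n_N$ on $\Gamma$, dominated convergence gives the result. $\square$

*Proof of Theorem 1.3.* We may assume that $\varphi\ge0$. Denote the asserted limit by $E_r$. It depends continuously on $r$.

The measure $|D^cu|$ vanishes on sets that are $\sigma$-finite for $\mathcal H^{N-1}$. Hence $s^{1-N}|D^cu|(B_s(x))\to0$ at $|D^cu|$-almost every $x$; see [5, Theorem 2.56 and Proposition 3.92]. By Egorov's theorem, there are compact sets $K_0$, disjoint from $J_u$ and carrying as much of $|D^cu|$ as we wish, such that $\sigma_0=D^cu\llcorner K_0$ satisfies the assumption of Lemma 4.1.

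The set $J_u$ is rectifiable. We can therefore exhaust $|D^ju|$, up to an arbitrarily small mass, by finitely many disjoint compact subsets of $J_u$, each contained in a rotated Lipschitz $C^1$ graph. On each graph we approximate the density in $L^1$ by a continuous function supported close to the compact set. This yields measures
$$\sigma^l=\sigma_0+\sigma_1+\dots+\sigma_{i_l},\qquad\|\sigma^l-D^su\|\to0\quad\text{as }l\to\infty.$$
For each $l$, the summands have disjoint compact supports, $\sigma_0$ is as above, and the other summands are as in Lemma 4.2.

For small $\epsilon$, the functions $A_\epsilon\sigma_i$ have disjoint supports, so their contributions add. Formula (1.6), with $\mu=|D^su|$ and $f\mu=\sigma_0$, together with Lemma 4.1, shows that $\sigma_0$ contributes $\frac2\pi\int\varphi\,d|\sigma_0|$. The other contributions are given by Lemma 4.2. Hence the limit
$$E_r^l=\lim_{\lambda\to\infty}\lambda\int_{\{|A_{r/\lambda}\sigma^l|>\lambda\}}\varphi\,dx$$
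exists for every $r>0$. Moreover, $E_r^l\to E_r$ as $l\to\infty$. This is because the jump densities converge in $L^1(\mathcal H^{N-1})$, and $\Theta$ is continuous with $\Theta(t)\le2t/\pi$.

For $0<\eta<1$,
$$\{|A_\epsilon Du|>\lambda\}\subset\{|A_\epsilon\sigma^l|>(1-\eta)\lambda\}\cup\{|A_\epsilon(Du-\sigma^l)|>\eta\lambda\}.$$
With $\epsilon=r/\lambda$, this inclusion and (4.1) give
$$\limsup_{\lambda\to\infty}\lambda\int_{\{|\Lambda_{r/\lambda}u|>\lambda\}}\varphi\,dx\le\frac{E^l_{(1-\eta)r}}{1-\eta}+\frac C\eta\,\|D^su-\sigma^l\|.$$
Let $l\to\infty$ and then $\eta\to0$. The lower bound is obtained in the same way, with $1+\eta$ in place of $1-\eta$.

Finally, $r\,\Theta(t/r)\le\min\{2t/\pi,2r\}$, so (1.3) follows by dominated convergence. $\square$

## 5. Proof of Theorem 1.5

We reduce to smooth kernels with the following estimate. Its proof uses a Calderón–Zygmund decomposition of $u$ itself, as in the work of Auscher and Coulhon [7]. We write $\|m_\kappa\|$ for the maximum of $|m_\kappa|$ on the sphere.

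**Lemma 5.1.** *For every $u\in BV(\mathbb R^N)$, the limit $L_\kappa u$ exists almost everywhere. For every $A\ge2$,*
$$[L_\kappa u]\le C\Big(\frac{1+\|\kappa\|}A+A^{N+1}\|m_\kappa\|^2\Big)\|Du\|.$$

*Proof.* Suppose first that $g\in W^{1,2}(\mathbb R^N)$. Since $\kappa$ is even, the inner integral in $L_\kappa g$ can be symmetrized in $t$. By the one-dimensional case of (3.3), it is then a regularized Hilbert transform of $\partial_\theta g$ in the direction $\theta$. For each $\theta$ it converges almost everywhere, and its maximal function has $L^2$ norm at most $C\|\nabla g\|_2$. Integrating in $\theta$, we see that $L_\kappa g$ exists almost everywhere. The symbol of $L_\kappa$ is $\pi^2m_\kappa$, so
$$\|L_\kappa g\|_2\le C\|m_\kappa\|\,\|\nabla g\|_2.$$

Given $\alpha>0$, the open set $O=\{\mathcal M|Du|>\alpha\}$ has measure at most $C\|Du\|/\alpha$. By Poincaré's inequality, every $x\notin O$ is a Lebesgue point of $u$, and
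$$\frac1{|B_s|}\int_{B_s(x)}|u-u(x)|\,dy\le C\alpha s\qquad\text{for all }s>0.$$
Thus $u$ is $C\alpha$-Lipschitz outside $O$. Let $g$ be a $C\alpha$-Lipschitz extension and put $b=u-g$. If $Q_i$ are the Whitney cubes of $O$, with side lengths $\ell_i$, then
$$\int_{Q_i}|b|\,dx\le C\alpha\,\ell_i\,|Q_i|,\qquad\|\nabla g\|_2^2\le C\alpha\|Du\|.$$
Since $g$ is Lipschitz and integrable, it belongs to $W^{1,2}$.

Let $O_A$ be the union of the dilated cubes $AQ_i$. Outside $O_A$ we have $b=0$, and $x-t\theta\in Q_i$ forces $t\ge A\ell_i/4$. Therefore
$$\int_{\mathbb R^N\setminus O_A}\int_{\mathbb S^{N-1}}\int_0^\infty\frac{|b(x-t\theta)|}{t^2}\,dt\,d|\kappa|\,dx\le\frac{4\|\kappa\|}A\sum_i\frac1{\ell_i}\int_{Q_i}|b|\,dx\le\frac{C\|\kappa\|}A\|Du\|.$$
So $L_\kappa u$ exists almost everywhere outside $O_A$. Letting $\alpha\to\infty$, it exists almost everywhere. We also obtain
$$|\{|L_\kappa u|>\lambda\}|\le C\Big(\frac{A^N}\alpha+\frac{\alpha\|m_\kappa\|^2}{\lambda^2}+\frac{\|\kappa\|}{A\lambda}\Big)\|Du\|.$$
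Take $\alpha=A^{N+1}\lambda$. $\square$

*Proof of Theorem 1.5.* Suppose that $\kappa$ has a smooth density $k$. Then $L_\kappa u=T_kDu$ by Lemma 3.1. By (3.1), $\operatorname{Im}M(\nu_u)\,\nu_u=-\frac\pi2m_\kappa(\nu_u)$, so the result is (1.6).

In general, choose smooth even measures $\kappa_l\rightharpoonup\kappa$ with $\|\kappa_l\|\le\|\kappa\|$. By equicontinuity, $m_{\kappa_l}\to m_\kappa$ uniformly on the sphere. Apply Lemma 5.1 to $\kappa-\kappa_l$, and let first $l\to\infty$ and then $A\to\infty$. This shows that $[L_\kappa u-L_{\kappa_l}u]\to0$. We conclude by comparing the levels $\lambda$ and $(1\pm\eta)\lambda$, as in the proof of Theorem 1.3. $\square$

## 6. Connection with limits of continuous functionals

Let $X$ be the set of all $u\in BV(\mathbb R^N)$ that vanish outside $B_1$ and satisfy $\|Du\|\le1$. With the $L^1$ distance, $X$ is a compact metric space. The following category argument is of a type familiar from spectral theory [24].

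**Proposition 6.1.** *Let $F_l:X\to\mathbb R$ be continuous functions such that $F_l(u)\to|D^su|(\mathbb R^N)$ for every $u\in X\cap SBV$. Then, for all $u$ in a dense $G_\delta$ subset of $X$,*
$$\liminf_{l\to\infty}F_l(u)\le0\qquad\text{and}\qquad\limsup_{l\to\infty}F_l(u)\ge1.$$

*Proof.* Each of the two conditions defines a $G_\delta$ set. By Baire's theorem, it suffices to show that each set is dense.

The first set contains all $w\in C_c^\infty(B_1)$ with $\|Dw\|<1$. These functions are dense in $X$, by dilation, multiplication by a constant and mollification.

Given such a $w$ and $\eta>0$, the coarea formula provides $t\in(0,1)$ such that the step function $w_\eta=\eta\lfloor w/\eta+t\rfloor$ satisfies $\|Dw_\eta\|\le\|Dw\|$. Add to $w_\eta$ a multiple of the characteristic function of a small ball in $B_1\setminus\operatorname{supp}w$, so that the total variation becomes $1$. The result belongs to $X\cap SBV$ and has a purely singular derivative, so it lies in the second set. It tends to $w$ in $L^1$ as $\eta$ and the radius of the ball tend to zero. $\square$

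The functionals in [23, Theorem 1.1 and Corollary 1.2] have the form
$$F(u)=\int_{\mathbb R^N}\bigg|\int_{\mathbb R^N}\frac{u(x)-u(x-h)}{|h|}\,\rho(h)\,dh\bigg|\,dx,\qquad\rho\ge0,\quad\int_{\mathbb R^N}\frac{\rho(h)}{1+|h|}\,dh<\infty.$$
They are continuous on $X$, because
$$|F(u)-F(w)|\le2\int_{\mathbb R^N}\min\Big\{1,\frac{\|u-w\|_{L^1}}{|h|}\Big\}\,\rho(h)\,dh.$$
Hence, for every admissible family of kernels, including the one in (1.2), the limit fails to exist for a generic $u\in X$. Theorems 1.1 and 1.3 escape this obstruction because the principal value already contains a limit, so their functionals are not continuous on $X$.
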